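\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\alb}{\mathbb{A}} \newcommand{\RR}{\mathbb{R}} \newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}} \newcommand{\OO}{\mathbb{O}} \newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}} \newcommand{\vac}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}} \newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\re}{Re} \DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan algebras in unitary vertex operator algebras]{Jordan algebras as Griess algebras \\ of unitary vertex operator algebras}
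\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional real Jordan algebra is the Griess algebra of a unitary vertex operator algebra if and only if it is Euclidean and special. In that case the vertex operator algebra can be chosen rational and $C_2$-cofinite. The Albert algebra is not even a subalgebra of such a Griess algebra, and neither are its small deformations, some of which satisfy the Norton inequality strictly. We also show that a simple Jordan subalgebra of rank at least $3$ has integral central charge and is always realized by free bosons.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The simple Euclidean Jordan algebras are the hermitian matrices over $\RR$, $\CC$ or $\HH$, the spin factors, and one exceptional algebra of dimension $27$, the Albert algebra (\cite{JNW34}). Commutative algebras with an invariant form also arise from vertex operator algebras (VOAs): if $V_0=\CC\vac$ and $V_1=0$, then $V_2$ is such an algebra, called the Griess algebra of $V$ (\cite{FLM88}). This raises the question, stated for instance in \cite{AM09}, of which Jordan algebras are Griess algebras.

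Lam realized the associative algebras and the three matrix families (\cite{Lam96}, \cite{Lam99}), and Ashihara dealt with the spin factors (\cite{Ash11}). For symmetric matrices, Ashihara and Miyamoto obtained an arbitrary central charge (\cite{AM09}). Their VOAs and some analogues were studied in \cite{NS10}, \cite{Zha16} and \cite{Zha18}. These works leave the Albert algebra open. No polynomial identity can exclude it, since Roitman embedded every commutative algebra with a nondegenerate invariant form in the Griess algebra of a vertex algebra (\cite{Roi08}).

Here we answer the question for unitary VOAs. The Griess algebra of a unitary VOA has a natural real form with a positive definite invariant form. We show that every special Euclidean Jordan algebra occurs as this real form, even for a rational and $C_2$-cofinite VOA, while the Albert algebra never occurs as a subalgebra of it (Theorem~\ref{classification}). The obstruction depends on positivity, and we make no claim about VOAs whose form is indefinite.

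The rest of this section fixes the notation for Jordan algebras and unitary VOAs.

In the second section we study how the Peirce spaces of a Jordan subalgebra multiply inside the VOA. Positivity determines all the products between two different off-diagonal Peirce spaces.

The third section contains the realizations of the special algebras. They are fixed point subalgebras of lattice VOAs under finite $2$-groups.

In the fourth section we exclude the Albert algebra and obtain the classification. We also exclude a neighbourhood of the Albert algebra. It follows that the Norton inequality, even when strict, does not guarantee a unitary realization at any central charge.

The fifth section determines, for each simple Jordan subalgebra of rank at least $3$, the possible central charges and the vertex algebra that it generates. An example shows that rank $2$ behaves differently.

\subsection{Euclidean Jordan algebras and Peirce spaces}

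Our reference is \cite{FK94}. A symmetric bilinear form on a commutative algebra is \emph{invariant} if $(ab|c)=(a|bc)$. A finite-dimensional real Jordan algebra is \emph{Euclidean} if a sum of squares of nonzero elements is never zero. Such an algebra is unital and is a direct sum of simple ideals from the list above. It is \emph{special} if and only if none of these ideals is the Albert algebra $\alb=H_3(\OO)$.

On a simple commutative algebra, any two positive definite invariant forms are proportional, because the eigenspaces of the operator relating them are ideals.

Let $\KK$ be $\RR$, $\CC$, $\HH$ or $\OO$, with norm $n(\alpha)=\alpha\bar\alpha$, and let $J=H_r(\KK)$, where $r=3$ if $\KK=\OO$. For $i\neq j$ put
\[
e_i=E_{ii},\qquad \alpha[ij]=\alpha E_{ij}+\bar\alpha E_{ji}=\bar\alpha[ji],\qquad J_{ij}=\{\alpha[ij] \mid \alpha\in\KK\}.
\]
The $J_{ij}$ are the off-diagonal \emph{Peirce spaces} of the idempotents $e_1,\dots,e_r$. Writing $a\circ b=2ab$, we have, for distinct $i,j,k$,
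\begin{equation}\label{peirce}
\begin{gathered}
e_i\circ\alpha[ij]=\alpha[ij],\qquad e_k\circ\alpha[ij]=0,\\
\alpha[ij]^2=n(\alpha)(e_i+e_j),\qquad \alpha[ij]\circ\beta[jk]=(\alpha\beta)[ik].
\end{gathered}
\end{equation}
A positive definite invariant form on $J$ is $\kappa\tr(ab)$ for some $\kappa>0$. Thus $(e_i|e_j)=\kappa\delta_{ij}$ and $|\alpha[ij]|^2=2\kappa\, n(\alpha)$.

\subsection{Unitary vertex operator algebras and Griess algebras}

Let $V=\bigoplus_{n\geq0}V_n$ be a complex VOA with $V_0=\CC\vac$ and conformal vector $\omega$. We write $Y(u,z)=\sum u_{(n)}z^{-n-1}$ and $\partial=\omega_{(0)}$. The following identities are standard (\cite{Kac98}):
\begin{align}
[u_{(m)},v_{(n)}]&=\sum_{i\geq0}\binom mi (u_{(i)}v)_{(m+n-i)}, \label{commutator}\\
u_{(n)}v&=\sum_{i\geq0}\frac{(-1)^{n+i+1}}{i!}\,\partial^i(v_{(n+i)}u), \label{skew}\\
(\partial u)_{(n)}&=[\partial,u_{(n)}]=-n\,u_{(n-1)}. \label{translation}
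\end{align}
In particular, each $u_{(0)}$ commutes with $\partial$ and is a derivation of all the products $(n)$.

The VOA $V$ is \emph{unitary} (\cite{DL14}, \cite{CKLW18}) if it carries an antilinear involutive automorphism $\theta$ and a positive definite hermitian form, with $(\vac|\vac)=1$, which is invariant with respect to $\theta$. For $a\in V_2$ with $\theta a=a$ and $\omega_{(2)}a=0$, invariance means that
\begin{equation}\label{adjoint}
(a_{(n)})^*=a_{(2-n)}.
\end{equation}

Suppose that $V$ is unitary and $V_1=0$. Its \emph{Griess algebra} is the real algebra
\[
\cB(V)=\{a\in V_2\mid \theta a=a\},\qquad ab=\tfrac12\,a_{(1)}b .
\]
Whenever we write $\cB(V)$, both conditions on $V$ are understood. The algebra $\cB(V)$ is commutative with unit $\omega$, and $(\cdot|\cdot)$ is a positive definite invariant form on it. For $a,b\in\cB(V)$ we have
\[
a_{(1)}b=a\circ b,\qquad a_{(2)}b=0,\qquad a_{(3)}b=(a|b)\vac .
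\]
A nonzero idempotent $e$ is a Virasoro vector of \emph{central charge} $2(e|e)$. Subalgebras of $\cB(V)$ are not required to contain $\omega$.

A VOA is \emph{regular} if every weak module is a direct sum of simple ordinary modules. Regular VOAs are rational and $C_2$-cofinite (\cite{Li99}). The VOA of a positive definite even lattice is regular and unitary, and both properties pass to tensor products (\cite{DLM97}, \cite{DL14}). If a finite group of automorphisms preserves the hermitian form and commutes with $\theta$, its fixed points form a unitary VOA. We will also use:

\begin{theorem}[\cite{CM16}]\label{orbifold}
Let $V$ be a simple, nonnegatively graded, regular VOA with a nondegenerate invariant bilinear form, and let $G$ be a finite solvable group of automorphisms of $V$. Then $V^G$ is regular.
\end{theorem}

\section{Generalities about subalgebras of Griess algebras}

\subsection{Norms and bounds}

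The next lemma is the computation behind Miyamoto's proof of the Norton inequality (\cite{Miy96a}).

\begin{lemma}\label{norms}
Let $a,b\in\cB(V)$.
\begin{itemize}
\item[1)] $[a_{(2)},a_{(0)}]=2(a^2)_{(1)}$ and $[\omega_{(2)},a_{(0)}]=2a_{(1)}$.
\item[2)] $|a_{(0)}b|^2=4(a^2|b^2)$.
\item[3)] $|\partial v|^2\geq 2n|v|^2$ for $v\in V_n$.
\item[4)] If $A\subseteq\cB(V)$ is a subalgebra with unit $u$, then $u_{(0)}a=\partial a$ for $a\in A$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{skew}, $a_{(0)}a=\partial(a^2)$. Hence \eqref{commutator} and \eqref{translation} give
\[
[a_{(2)},a_{(0)}]=(\partial(a^2))_{(2)}+4(a^2)_{(1)}=2(a^2)_{(1)},
\]
and likewise $[\omega_{(2)},a_{(0)}]=(\partial a)_{(2)}+4a_{(1)}=2a_{(1)}$. By \eqref{adjoint}, for any $v\in V$,
\begin{equation}\label{energy}
|a_{(0)}v|^2=|a_{(2)}v|^2+2\big((a^2)_{(1)}v\,\big|\,v\big).
\end{equation}
Taking $v=b$ gives 2), and taking $a=\omega$ gives 3). In 4), $f=\omega-u$ is an idempotent with $fa=0$, so $|f_{(0)}a|^2=4(f|a^2)=4(fa|a)=0$.
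\end{proof}

The lemma gives $|a_{(0)}b-\partial(ab)|^2=4(a^2|b^2)-4|ab|^2$, and hence the \emph{Norton inequality}
\begin{equation}\label{norton}
(a^2|b^2)\geq (ab|ab).
\end{equation}

We will need an energy bound, in the spirit of \cite{BS90}, that does not depend on the central charge. Put $V_{\leq N}=\bigoplus_{n\leq N}V_n$.

\begin{lemma}\label{bounds}
Let $A\subseteq\cB(V)$ be a subalgebra with a norm $\|\cdot\|$ such that $\|a^2\|\leq C\|a\|^2$ for all $a\in A$. For $\|a\|\leq1$, the operator norms of $a_{(0)}$, $a_{(1)}$, $a_{(2)}$, $\partial$ and $\omega_{(2)}$ on $V_{\leq N}$ are bounded in terms of $C$ and $N$ alone.
\end{lemma}
\begin{proof}
Let $M<\infty$ be the supremum, over $\|a\|\leq1$, of the norm of $a_{(1)}$ on $V_{\leq N}$. Fix such an $a$, and let $\beta_n$ be the norm of $a_{(0)}$ on $V_{\leq n}$. It equals the norm of $a_{(2)}$ on $V_{\leq n+1}$. We have $\beta_0=0$, and \eqref{energy} gives $\beta_n^2\leq\beta_{n-1}^2+2CM$ for $1\leq n\leq N$. So $\beta_N^2\leq2CNM$.

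The same argument for $\omega$ shows that $\partial$ on $V_{\leq N}$ and $\omega_{(2)}$ on $V_{\leq N+1}$ have norm at most $\sqrt2N$. From $2a_{(1)}=[\omega_{(2)},a_{(0)}]$ we get $M\leq\sqrt2N\sqrt{2CNM}$, that is, $M\leq4CN^3$.
\end{proof}

\subsection{Products of Peirce spaces}

\begin{notation}\label{notationD}
Let $J=H_r(\KK)$, with $r\geq3$, be a subalgebra of $\cB(V)$. Put
\[
D_i=(e_i)_{(0)},\qquad P_{ij}=\RR[D_i,D_j]\,J_{ij}\subseteq V .
\]
By Lemma~\ref{norms}.2), $D_ie_j=0$ for $i\neq j$, so the derivations $D_i$ commute. For the same reason $D_kJ_{ij}=0$ if $k\neq i,j$. Together with Lemma~\ref{norms}.4), this shows that
\begin{equation}\label{Dsum}
D_k=0\quad(k\neq i,j),\qquad \partial=D_i+D_j\qquad\text{on }P_{ij}.
\end{equation}
\end{notation}

\begin{lemma}\label{keylemma}
Let $i,j,k$ be distinct, $x\in J_{ij}$ and $y\in J_{jk}$. Then $x_{(0)}y=D_i(x\circ y)$.
\end{lemma}
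\begin{proof}
Write $x=\alpha[ij]$, $y=\beta[jk]$ and $\mu=\kappa\,n(\alpha)n(\beta)$. By Lemma~\ref{norms}.2) and \eqref{peirce},
\[
|x_{(0)}y|^2=4(x^2|y^2)=4\mu,\qquad |D_i(x\circ y)|^2=4\big(e_i\,\big|\,(x\circ y)^2\big)=4\mu .
\]
Since $x_{(2)}y=0$, we have $(D_ix)_{(2)}y=[D_i,x_{(2)}]y=-x_{(2)}D_iy$. Therefore \eqref{commutator} gives
\begin{equation}\label{lowering}
(e_i)_{(2)}x_{(0)}y=-x_{(2)}D_iy+2\big((e_i)_{(1)}x\big)_{(1)}y .
\end{equation}
As $D_iy=0$ and $(e_i)_{(1)}x=x$, the right side is $2\,x\circ y$. So
\[
\big(x_{(0)}y\,\big|\,D_i(x\circ y)\big)=2|x\circ y|^2=4\mu,
\]
and $|x_{(0)}y-D_i(x\circ y)|^2=4\mu-8\mu+4\mu=0$.
\end{proof}

We call a formula \emph{universal} if its coefficients depend only on $J$, and not on $V$ or on the embedding of $J$ in $\cB(V)$.

\begin{proposition}\label{products}
Let $i,j,k$ be distinct, $p\in P_{ij}$, $q\in P_{jk}$ and $n\geq0$. Then $p_{(n)}q\in P_{ik}$, and
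\begin{equation}\label{outer}
(D_ip)_{(n)}q=D_i(p_{(n)}q),\qquad p_{(n)}D_kq=D_k(p_{(n)}q),
\end{equation}
\begin{equation}\label{inner}
p_{(n)}D_jq=-(D_jp)_{(n)}q=D_i(p_{(n)}q)+n\,p_{(n-1)}q .
\end{equation}
These products are thus given by universal formulas. If $i,j,k,l$ are distinct, all the products $(n)$, $n\geq0$, between $P_{ij}$ and $P_{kl}$ vanish.
\end{proposition}
\begin{proof}
Equations \eqref{outer} hold because $D_i$ and $D_k$ are derivations with $D_iq=0=D_kp$. Substituting $D_jp=(\partial-D_i)p$ and $D_jq=(\partial-D_k)q$ and using \eqref{translation}, we get
\begin{align*}
(D_jp)_{(n)}q&=-D_i(p_{(n)}q)-n\,p_{(n-1)}q,\\
p_{(n)}D_jq&=(\partial-D_k)(p_{(n)}q)+n\,p_{(n-1)}q .
\end{align*}
For $x\in J_{ij}$ and $y\in J_{jk}$ we know that $x_{(0)}y=D_i(x\circ y)$, $x_{(1)}y=x\circ y$ and $x_{(n)}y=0$ for $n\geq2$. Induction on the number of operators $D$ in $p$ and $q$ now gives $p_{(n)}q\in P_{ik}$. Then \eqref{inner} follows from \eqref{Dsum}.

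If $x\in J_{ij}$ and $y\in J_{kl}$ with four distinct indices, then $x\circ y=0$, $(x|y)=0$ and $|x_{(0)}y|^2=4(x^2|y^2)=0$. The operators $D$ can be taken out of the products as in \eqref{outer}, which proves the last claim.
\end{proof}

In particular, for $x\in J_{ij}$ and $y\in J_{jk}$,
\begin{equation}\label{twice}
x_{(0)}D_jy=D_i^2(x\circ y).
\end{equation}

\section{Construction of unitary realizations}

\subsection{Algebras of hermitian matrices}

In this subsection $\KK$ is $\RR$, $\CC$ or $\HH$, and $d=\dim_\RR\KK$. We start with the well-known realization by free bosons (compare \cite{FLM88}, \cite{Lam99}).

\begin{example}\label{bosons}
Let $E$ be a Euclidean space and $M(E)$ its Heisenberg VOA, with $[h(k),h'(l)]=k(h|h')\delta_{k+l,0}$. It is unitary, with $h(k)^*=h(-k)$ for $h\in E$. Let $M(E)^+$ be the subalgebra fixed by $-\mathrm{id}_E$. For a symmetric endomorphism $a$ of $E$ put
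\[
q(a)=\tfrac12\sum_\varepsilon (a\varepsilon)(-1)\,\varepsilon(-1)\vac,
\]
where $\varepsilon$ runs over an orthonormal basis. Then $q(a)_{(1)}q(b)=q(ab+ba)$, so $q$ identifies the Jordan algebra of symmetric endomorphisms with $\cB(M(E)^+)$. The central charge of a projection is its rank.

For $m\geq1$ let $E_m$ be the space of $r\times m$ matrices over $\KK$, with form $\re\tr(vw^*)$. Left multiplication embeds $J=H_r(\KK)$ in $\cB(M(E_m)^+)$, and each $e_i$ has central charge $md$. We denote by $W_m(J)$ the vertex subalgebra generated by $J$.
\end{example}

\begin{proposition}\label{hermitian}
For each $r\geq1$ there is a regular unitary VOA with Griess algebra $H_r(\KK)$.
\end{proposition}
\begin{proof}
Let $\cO\subseteq\KK$ be the $\ZZ$-span of the standard basis. Its group of units $G$ has order $2$, $4$ or $8$, and acts on $E=\KK^r$ by right multiplications. It preserves the lattice $L=\sqrt8\,\cO^r$. All inner products in $L$ lie in $8\ZZ$, so $V_L=M(E)\otimes\CC[L]$ can be built with the trivial cocycle. Then $G$ acts on both factors, by automorphisms of $V_L$ that preserve the unitary structure. So $V=V_L^G$ is unitary, and it is regular by Theorem~\ref{orbifold}.

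For $0\neq\lambda\in L$, the vector $e^\lambda$ has weight at least $4$. Since $-1\in G$, we get $V_1=0$, and $\cB(V)$ consists of the $q(a)$ with $a$ commuting with $G$. As $G$ spans $\KK$, these $a$ are the hermitian matrices over $\KK$.
\end{proof}

\subsection{Spin factors}

The spin factor $S_n$, $n\geq2$, has a basis $1,x_1,\dots,x_n$ with $x_ix_j=\delta_{ij}1$. We will realize it by fixed points in a code VOA in the sense of \cite{Miy96b}, which we describe directly by free fermions.

Let $\Omega=(\ZZ_2^2)^n$. A \emph{line of direction $i$} is a set of four points of $\Omega$ that differ only in the $i$-th coordinate. A \emph{box} is a product of $n$ two-element subsets of $\ZZ_2^2$.

\begin{lemma}\label{lines}
A nonempty set $X\subseteq\Omega$ of at most four points meets every box in an even number of points if and only if it is a line.
\end{lemma}
\begin{proof}
A line meets a box in $0$ or $2$ points. Conversely, fix $p\in X$. Each box containing $p$ must contain a second point of $X$. A point that differs from $p$ in $s$ coordinates lies in a fraction $3^{-s}$ of these boxes. So $X$ has three further points, each differing from $p$ in one coordinate, and no box through $p$ contains two of them. If two of them differed from $p$ in different coordinates, some box through $p$ would contain both. Hence $X$ is a line.
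\end{proof}

\begin{proposition}\label{spin}
For each $n\geq2$ there is a regular unitary VOA with Griess algebra $S_n$.
\end{proposition}
\begin{proof}
Let $F$ be the vertex operator superalgebra of free fermions $\psi_p$, $p\in\Omega$. For $s,t\in\frac12+\ZZ$ we have
\[
\psi_p(s)\psi_q(t)+\psi_q(t)\psi_p(s)=\delta_{pq}\delta_{s+t,0},\qquad \psi_p(s)^*=\psi_p(-s).
\]
Its even part $F_{\bar0}$ is unitary of central charge $4^n/2$. It is isomorphic to the VOA of the root lattice of type $D$ and rank $4^n/2$ (see \cite{Kac98}).

For a box $S$, let $\sigma_S$ be the automorphism that changes the sign of the $\psi_p$ with $p\in S$. The $\sigma_S$ and the translations of $\Omega$ generate a finite $2$-group $G$ that preserves the unitary structure. So $V=F_{\bar0}^G$ is unitary and regular.

The \emph{support} of a monomial in $F$ is the set of $p$ such that $\psi_p$ occurs in it an odd number of times. A monomial is fixed by all the $\sigma_S$ exactly when its support meets every box evenly. By Lemma~\ref{lines}, no monomial of weight $1$ is fixed, and the fixed monomials of weight $2$ are
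\[
\psi_p(-\tfrac32)\psi_p(-\tfrac12)\vac\quad(p\in\Omega),\qquad
\psi_\ell=\prod_{p\in\ell}\psi_p(-\tfrac12)\,\vac\quad(\ell\text{ a line}).
\]
Here the factors of $\psi_\ell$ follow a fixed ordering of $\ZZ_2^2$.

The translations of $\ZZ_2^2$ are even permutations, so the translations of $\Omega$ permute the $\psi_\ell$ without signs. They are transitive on the points and on the lines of each direction. Hence $V_1=0$, and $V_2$ has the orthogonal basis $\omega,x_1,\dots,x_n$, where $x_i$ is the sum of the $\psi_\ell$ over the $4^{n-1}$ lines of direction $i$. Reversing four anticommuting factors introduces no sign, so the modes of $x_i$ satisfy \eqref{adjoint} and $x_i\in\cB(V)$.

The symmetric difference of two lines has $0$, $6$ or $8$ points. Comparing supports, we get $(x_ix_j|x_k)=0$ for all $i,j,k$. Finally,
\[
(x_ix_j|\omega)=(x_i|x_j)=4^{n-1}\delta_{ij}=(\omega|\omega)\delta_{ij}.
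\]
Therefore $x_ix_j=\delta_{ij}\omega$.
\end{proof}

\section{Classification of the Jordan algebras that occur}

\subsection{The Albert algebra}

The argument below resembles the way the Jacobi identity constrains the coordinates of a Steinberg unitary Lie algebra (\cite{AF93}). There, three indices still allow octonion coordinates. Here the operators $D_1$ and $D_2$ keep apart two associators that would otherwise cancel.

\begin{proposition}\label{albert}
No Griess algebra $\cB(V)$ has a subalgebra isomorphic to $\alb$.
\end{proposition}
\begin{proof}
Suppose that $\alb\subseteq\cB(V)$, and use Notation~\ref{notationD}. Choose $\alpha,\beta,\gamma\in\OO$ such that, with $s=\alpha-\bar\alpha$, the associator $(s,\beta,\gamma)=(s\beta)\gamma-s(\beta\gamma)$ is nonzero. Put
\[
x=\alpha[12]=\bar\alpha[21],\qquad x'=1[12],\qquad \Delta=[x_{(0)},x'_{(0)}].
\]
Then $\Delta$ is a derivation of all the products of $V$. By Lemma~\ref{keylemma} and \eqref{twice},
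\begin{align*}
x_{(0)}x'_{(0)}\,\beta[13]&=x_{(0)}D_2\,\beta[23]=D_1^2\,(\alpha\beta)[13],\\
x'_{(0)}x_{(0)}\,\beta[13]&=x'_{(0)}D_2\,(\bar\alpha\beta)[23]=D_1^2\,(\bar\alpha\beta)[13].
\end{align*}
The same computation with $1$ and $2$ interchanged gives $\Delta\,\bar\gamma[23]=D_2^2\,(-s\bar\gamma)[23]$. Thus
\begin{equation}\label{delta}
\Delta\,\beta[13]=D_1^2\,(s\beta)[13],\qquad \Delta\,\gamma[32]=D_2^2\,(\gamma s)[32].
\end{equation}
Now apply $\Delta$ to $\beta[13]_{(1)}\gamma[32]=(\beta\gamma)[12]$. By \eqref{delta} and \eqref{outer},
\begin{equation}\label{leibniz}
\Delta\,(\beta\gamma)[12]=D_1^2\,\big((s\beta)\gamma\big)[12]+D_2^2\,\big(\beta(\gamma s)\big)[12].
\end{equation}
This holds for any pair of octonions in place of $(\beta,\gamma)$. The pair $(\beta\gamma,1)$ gives the same left side. Subtract the two equations and use $(\beta,\gamma,s)=(s,\beta,\gamma)$. With $w=(s,\beta,\gamma)[12]\neq0$ we obtain
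\[
0=(D_1^2-D_2^2)w=\partial(D_1-D_2)w .
\]
By Lemma~\ref{norms}.3), $(D_1-D_2)w=0$. But Lemma~\ref{norms}.2) gives
\begin{equation}\label{final}
|(D_1-D_2)w|^2=4(e_1+e_2\,|\,w^2)=4|w|^2,
\end{equation}
a contradiction.
\end{proof}

\begin{theorem}\label{classification}
For a nonzero finite-dimensional real Jordan algebra $J$, the following are equivalent:
\begin{itemize}
\item[i)] $J$ is Euclidean and special;
\item[ii)] $J$ is the Griess algebra of a unitary, rational and $C_2$-cofinite VOA;
\item[iii)] $J$ is a subalgebra of the Griess algebra of a unitary VOA.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\cB(V\otimes V')=\cB(V)\oplus\cB(V')$, Propositions~\ref{hermitian} and \ref{spin} show that i) implies ii). Clearly ii) implies iii). If iii) holds, then $(\sum a_i^2|\omega)=\sum|a_i|^2$ for $a_i\in J$, so $J$ is Euclidean. It is special by Proposition~\ref{albert}.
\end{proof}

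\subsection{Deformations of the Albert algebra}

By a \emph{deformation} of $\alb$ we mean a commutative product $*$ on the vector space $\alb$, with the same unit, for which the form $\tr(ab)$ is invariant. Deformations form a subset of a finite-dimensional space of bilinear maps, and we give them the induced topology.

\begin{theorem}\label{stable}
If a deformation $*$ is close enough to the product of $\alb$, then $(\alb,*)$ is not a subalgebra of the Griess algebra of any unitary VOA.
\end{theorem}
\begin{proof}
Suppose that deformations $*_\nu$ converge to the product of $\alb$, and that $(\alb,*_\nu)\subseteq\cB(V^\nu)$. Simplicity is an open condition, by compactness of Grassmannians, so we may assume that each $(\alb,*_\nu)$ is simple. Rescale the hermitian form of $V^\nu$ so that it restricts to $\tr(ab)$. This does not affect adjoints, operator norms or Lemma~\ref{norms}.

For sequences of vectors of bounded weight, write $v\approx v'$ if $|v-v'|\to0$ as $\nu\to\infty$. Elements of $\alb$ are regarded as constant sequences, and $ab$ and $a\circ b$ refer to the undeformed product. We omit $\nu$ and keep the notation $D_i=(e_i)_{(0)}$. For $a,b\in\alb$,
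\[
a_{(1)}b\approx a\circ b,\qquad |a_{(0)}b|^2\to4(a^2|b^2),\qquad \partial a=(D_1+D_2+D_3)a .
\]
By Lemma~\ref{bounds}, the operators $a_{(0)}$, $a_{(1)}$, $a_{(2)}$, $\partial$ and $\omega_{(2)}$ preserve $\approx$. We have no such control of $a_{(3)}$, so we also write $v\equiv v'$ if $v-v'\approx\partial^2z$ for some sequence $z$ in $V_2$. Equation \eqref{skew} and $V_1=0$ give, for $b\in\alb$:
\begin{itemize}
\item[a)] if $t\in V_3$ and $t\approx0$, then
\[
t_{(0)}b=-b_{(0)}t+\partial b_{(1)}t-\tfrac12\partial^2b_{(2)}t\approx0,\qquad
t_{(1)}b=b_{(1)}t-\partial b_{(2)}t\approx0;
\]
\item[b)] if $t\in V_4$ and $t\approx0$, then $t_{(1)}b=b_{(1)}t-\partial b_{(2)}t+\tfrac12\partial^2b_{(3)}t\equiv0$.
\end{itemize}

Let $\{i,j,k\}=\{1,2,3\}$, $x\in J_{ij}$ and $y\in J_{jk}$. The limit of norms above gives $D_ke_i\approx0$ and $D_kx\approx0$. By a), $[D_k,D_i]b\approx0$ and $[D_k,x_{(0)}]b\approx0$ for $b\in\alb$.

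Equation \eqref{lowering} holds exactly, and its right side is $\approx2\,x\circ y$. So the three inner products in the proof of Lemma~\ref{keylemma} all tend to $4\mu$, and $x_{(0)}y\approx D_i(x\circ y)$. Consequently,
\[
x_{(0)}D_jy\approx x_{(0)}(\partial-D_k)y\approx(\partial-D_k)D_i(x\circ y)\approx D_i^2(x\circ y).
\]

Take $\alpha,\beta,\gamma,s,\Delta,w$ as in the proof of Proposition~\ref{albert}. We have just shown that \eqref{delta} holds with $\approx$. Write it as $\Delta u\approx D_1^2u'$ and $\Delta v\approx D_2^2v'$, with $u,u'\in J_{13}$ and $v,v'\in J_{32}$. Using a), b), $D_1v\approx0$ and $D_2u\approx0$, we get
\begin{align*}
(\Delta u)_{(1)}v&\equiv(D_1^2u')_{(1)}v=[D_1,[D_1,u'_{(1)}]]v\approx D_1^2(u'\circ v),\\
u_{(1)}\Delta v&\approx D_2^2u_{(1)}v'-2D_2(D_2u)_{(1)}v'+(D_2^2u)_{(1)}v'\equiv D_2^2(u\circ v').
\end{align*}
Since $\Delta$ is an exact derivation, \eqref{leibniz} holds with $\equiv$. Subtracting as before gives $(D_1^2-D_2^2)w\equiv0$.

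Put $t=(D_1-D_2)w$. Then $\partial t\approx(D_1^2-D_2^2)w$, so $\partial(t-\partial z)\approx0$ for some sequence $z$ in $V_2$. By Lemma~\ref{norms}.3), $t\approx\partial z$. Applying $\omega_{(2)}$ gives
\[
4z=\omega_{(2)}\partial z\approx\omega_{(2)}t=2(e_1-e_2)_{(1)}w\approx0 .
\]
Hence $t\approx0$. But $|t|^2\to4|w|^2\neq0$ as in \eqref{final}, a contradiction.
\end{proof}

\begin{corollary}
There is a $27$-dimensional simple unital commutative real algebra, with a positive definite invariant form, such that:
\begin{itemize}
\item[1)] the Norton inequality \eqref{norton} holds, and is strict whenever $1,a,b$ are linearly independent;
\item[2)] it is not a subalgebra of the Griess algebra of any unitary VOA.
\end{itemize}
\end{corollary}
\begin{proof}
For $0<\lambda<1$, define a deformation of $\alb$ by
\[
a*b=\lambda\,ab+\tfrac{1-\lambda}3\tr(ab)\,1\qquad(\tr a=\tr b=0).
\]
Put $K_*(a,b)=(a*a|b*b)-|a*b|^2$, and define $K(a,b)$ likewise for $\alb$. Both are unchanged when multiples of $1$ are added to $a$ or $b$. For traceless $a$ and $b$,
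\[
K_*(a,b)=\lambda^2K(a,b)+\tfrac{1-\lambda^2}3\big(|a|^2|b|^2-(a|b)^2\big).
\]
Moreover $K\geq0$. Indeed, up to an automorphism of $\alb$ we have $a=\sum t_ie_i$, and then $K(a,b)=\frac14\sum_{i<j}(t_i-t_j)^2|b_{ij}|^2$, where $b_{ij}$ is the component of $b$ in $J_{ij}$. This proves 1). For $\lambda$ near $1$ the algebra is simple, and 2) holds by Theorem~\ref{stable}.
\end{proof}

\section{Central charges and generated vertex algebras}

Let $J=H_r(\KK)\subseteq\cB(V)$, with $r\geq3$ and $\KK=\RR$, $\CC$ or $\HH$. Put $d=\dim_\RR\KK$, and let $c=2\kappa$ be the central charge of each $e_i$. The operators
\[
(D_i^aD_j^bx)_{(n)}=(\ad D_i)^a(\ad D_j)^b\,x_{(n)},\qquad x\in J_{ij},\quad a,b\geq0,\quad n\in\ZZ,
\]
will be called \emph{basic operators of type} $\{i,j\}$.

\begin{lemma}\label{polynomial}
If $Z$ and $Z'$ are products of basic operators, then $(Z\vac|Z'\vac)$ is a universal polynomial in $c$.
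\end{lemma}
\begin{proof}
For each $i$, the operators $(e_i)_{(0)},(e_i)_{(1)},(e_i)_{(2)}$ span a copy of $\mathfrak{sl}_2$, and these copies commute. For $x\in J_{ij}$ we have $(e_i)_{(2)}x=0$ and $(e_i)_{(1)}x=x$, and likewise for $j$. So these copies act on $P_{ij}$ by universal formulas, and
\begin{equation}\label{gram}
(D_i^aD_j^bx\,|\,D_i^{a'}D_j^{b'}x')=\delta_{aa'}\delta_{bb'}\,a!\,(a+1)!\,b!\,(b+1)!\,(x|x').
\end{equation}
By \eqref{adjoint} and \eqref{commutator}, the adjoint of a basic operator is then a universal combination of basic operators. It therefore suffices to compute $(Z\vac|\vac)$.

Call an operator \emph{admissible} if it is basic, or the commutator of two basic operators of the same type. We claim that the commutator of two admissible operators is a universal combination of admissible operators.

By Proposition~\ref{products} and \eqref{commutator}, basic operators of disjoint types commute, and the commutator of basic operators of types $\{i,j\}$ and $\{j,k\}$ is a universal combination of basic operators of type $\{i,k\}$. Conversely, each basic operator of type $\{i,j\}$ is a universal combination of commutators of types $\{i,k\}$ and $\{k,j\}$. Indeed, by \eqref{outer},
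\[
D_i^aD_j^b\,\alpha[ij]=p_{(1)}q\qquad\text{with}\quad p=D_i^a\,\alpha[ik],\quad q=D_j^b\,1[kj],
\]
and $(p_{(1)}q)_{(n)}=[p_{(1)},q_{(n)}]-[p_{(0)},q_{(n+1)}]$.

Now let $X$ and $X'$ be basic of the same type, and let $X''$ be basic. Then $[[X,X'],X'']$ is a universal combination of basic operators of the type of $X''$. If this type differs from that of $X$, this follows from the Jacobi identity. If it is the same, write $X''$ in terms of commutators as above and apply the derivation $\ad[X,X']$. One more use of the Jacobi identity proves the claim.

Next, for $X$ admissible, $(X\vac|\vac)$ is a universal multiple of $c$. It vanishes if $X$ is basic. For a product of two basic operators of the same type, it is computed from \eqref{gram}, since $p_{(-s-1)}\vac=(D_i+D_j)^sp/s!$ for $p\in P_{ij}$ and $(x|x')=\frac c2\tr(xx')$.

Finally, we compute $(X_1\cdots X_s\vac|\vac)$, for admissible $X_1,\dots,X_s$, by induction on $s$. If $X_s$ does not raise the weight, then $X_s\vac$ is a multiple of $\vac$, and the multiple has just been found. If $X_s$ raises the weight, then $(X_sv|\vac)=0$ for all $v$. In that case, moving $X_s$ to the left leaves a universal combination of products of $s-1$ admissible operators.
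\end{proof}

The next proof uses determinant vectors. These are familiar from the study of unitary representations of bilocal fields (\cite{BNRT08}) and of the Ashihara--Miyamoto VOAs (\cite{NS10}). The interpolation step also appears in \cite{NS10}. In those works the commutation relations are given in advance, whereas here they are supplied by Lemma~\ref{polynomial}.

\begin{lemma}\label{integer}
The number $c/d$ is a positive integer.
\end{lemma}
\begin{proof}
We first work in $M(E_m)$, as in Example~\ref{bosons}. For $\alpha\in\KK$ put
\[
Q_\alpha(k,l)=\sum_\varepsilon(\alpha E_{12}\varepsilon)(k)\,\varepsilon(l),
\]
where $\varepsilon$ runs over an orthonormal basis of the second row of $E_m$. Then $D_1^a\,\alpha[12]=a!\,Q_\alpha(-a-1,-1)\vac$, and so
\[
(D_1^a\,\alpha[12])_{(n+a+1)}=a!\sum_{k\in\ZZ}\binom{-k-1}aQ_\alpha(k,n-k).
\]
On vectors of weight at most $N$, only the terms with $n-N\leq k\leq N$ contribute. As $a$ varies, the binomial coefficients span all polynomials in $k$. By interpolation, each $Q_\alpha(k,l)$ agrees in weights at most $N$ with a combination of basic operators whose coefficients do not depend on $m$.

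For $a,b\geq1$ we have
\begin{equation}\label{gramoperators}
[Q_\alpha(-a,1),Q_1(-b,-1)]=\sum_\eta(\alpha\eta)(-a)\,\eta(-b),
\end{equation}
where $\eta$ runs over an orthonormal basis of the first row $\KK^m$. Regard $\eta(-a)$ as the linear function $(\eta|v_a)$ of a variable $v_a\in\KK^m$. Then \eqref{gramoperators} is multiplication by $\re(\alpha v_bv_a^*)$. For $a,b\leq k$, these functions give all the real coordinates of the Gram matrix $(v_av_b^*)\in H_k(\KK)$.

Let $\delta_k\in M(E_m)$ be the determinant of this matrix in the Jordan algebra $H_k(\KK)$. It is homogeneous of degree $k$ in these coordinates, and it is zero exactly when $m<k$. By the above, $\delta_k=Z_k\vac$, where $Z_k$ is a noncommutative polynomial in basic operators that does not depend on $m$.

Each factor \eqref{gramoperators} is a sum over the $m$ columns. When $|\delta_k|^2$ is expanded by Wick's theorem, each pairing ties the column of every factor on one side to that of a factor on the other side. This leaves between $1$ and $k$ free column indices. So $|\delta_k|^2$ is a polynomial in $m$ of degree at most $k$ without constant term. It vanishes at $m=1,\dots,k-1$ and is positive at $m=k$. Hence it equals $\gamma_k\binom mk$ with $\gamma_k>0$.

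The polynomial of Lemma~\ref{polynomial} is determined by its values at $c=d,2d,\dots$. Therefore, in the given VOA $V$,
\[
|Z_k\vac|^2=\gamma_k\binom{c/d}k .
\]
If the positive number $c/d$ were not an integer, this would be negative for $k=\lfloor c/d\rfloor+2$.
\end{proof}

\begin{theorem}\label{rigidity}
Let $J$ be a simple Jordan subalgebra of rank $r\geq3$ of the Griess algebra of a unitary VOA. Then $J\cong H_r(\KK)$ with $\KK=\RR$, $\CC$ or $\HH$, and its primitive idempotents have central charge $m\dim_\RR\KK$ for some integer $m\geq1$. The vertex subalgebra generated by $J$ is isomorphic to $W_m(J)$, by an isometry that is the identity on $J$. Every $m\geq1$ occurs.
\end{theorem}
\begin{proof}
The statements on $J$ and on the central charge follow from Theorem~\ref{classification}, Lemma~\ref{integer} and Example~\ref{bosons}.

The spaces $J_{ij}$ generate $J$. So both vertex algebras are spanned by the vectors obtained from $\vac$ by applying products of modes of elements of the $J_{ij}$. By Lemma~\ref{polynomial}, corresponding vectors have the same inner products. As both forms are positive definite, matching these vectors defines a bijective linear isometry. It preserves $\vac$ and intertwines the modes of the generators, so it is an isomorphism of vertex algebras.
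\end{proof}

\begin{remark}
The integrality fails in rank $2$. Let $U$ be the tensor product of three copies of the unitary affine VOA of $\mathfrak{sl}_2$ at level $k$, and choose three orthonormal hermitian currents in each factor. In $U\otimes U$, let $a_{ij}$ be the $j$-th current of the $i$-th factor of the first copy of $U$. Let $b_{ij}$ be the $i$-th current of the $j$-th factor of the second copy. Let $e$ and $f$ be the conformal vectors of the two copies, and put
\[
x=\sum_{i,j=1}^3a_{ij}(-1)\,b_{ij}(-1)\vac .
\]

Consider the $3\times3$ matrices of signs $(\epsilon_{ij})$ whose rows and columns all have product $1$. They act on $U\otimes U$ by automorphisms that multiply $a_{ij}$ and $b_{ij}$ by $\epsilon_{ij}$. The fixed point subalgebra $V$ is unitary, $V_1=0$, and $e,f,x\in\cB(V)$.

The bracket $[a_{ij},a_{i'j'}]$ can be nonzero only if $i=i'$ and $j\neq j'$, and then $[b_{ij},b_{i'j'}]=0$. So no product of two brackets contributes to $x_{(1)}x$, and the Sugawara formula gives
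\[
x_{(1)}x=\sum_{i,j}\big(a_{ij}(-1)^2+b_{ij}(-1)^2\big)\vac=\frac{2(k+2)}k\,(e+f).
\]
Also $ef=0$ and $ex=fx=\frac12x$. Thus $e$, $f$ and $x$ span a copy of $H_2(\RR)$ whose primitive idempotents have central charge $9k/(k+2)$. For $k=2$ this is $9/2$.
\end{remark}

\end{document}
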